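\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\Rob}{R^{\mathrm{ob}}_f}
\newcommand{\Rad}{R^{\mathrm{ad}}_f}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SV}{\textsc{Sort and Verify}}

\begin{document}
\title{Online Team Formation under Arbitrary Synergies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal repeatedly splits $n$ agents with hidden types into teams, observes how each team performs, and tries to minimize her total regret. Earlier work treated teams of two with two types, where the regret is at most linear in $n$. We treat every team size, every finite set of types, and every symmetric synergy function $f$. Unless $f$ is additive, there is a computable rational number $e(f)\ge1$ such that the minimax regret against an oblivious adversary is $\Theta(n^{e(f)})$, up to a factor $\log n$ when $e(f)=1$. Every rational number that is at least $1$ occurs. Against an adaptive adversary, a variant of the same algorithm has the optimal polynomial growth rate for every $f$. That rate is $e(f)$ for teams of two and for binary types, but can be larger in general. For teams of two, the regret is always zero, nearly linear, or quadratic. When a team needs $t$ of the $k$ skilled agents to succeed, the regret is $\Theta(\min(k,n-k)(n/k)^{t-1})$.
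\end{abstract}

\section{Introduction}

A hospital assembles five-person crews for every shift. Its scheduler knows how different kinds of experience combine within a crew, but not who has which kind, and she receives one evaluation per crew. Several people who would excel together may be scattered over ordinary crews, and the only way to find them is to break up crews that work well. How much performance must she give up before she reaches the best assignment?

Johari et al.~\cite{JKKL} introduced a model for such questions, in which $n$ agents with random binary types are paired anew in each round. Eichhorn, Banerjee and Kempe~\cite{EBK} let an adaptive adversary choose the types. They determined the optimal regret, exactly or approximately, for every symmetric function of two bits; in each case it is $O(n)$. They named the team size and the number of types as the main limitations of the model, and asked for a general theory, singling out threshold functions.

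This paper removes both limitations. We fix a team size $r$, a number of types $q$, and an arbitrary symmetric \emph{synergy function} $f$ (Section~\ref{sec:model}). If $f$ is a sum of individual contributions, the regret is zero. For all other $f$ we prove the following.
\begin{itemize}
\item \emph{Oblivious adversary} (Theorem~\ref{thm:main}). The minimax regret is $\Omega(n^e)$ and $O(n^e+n\log n)$, for a rational exponent $e=e(f)$ given by finitely many linear programs. The exponents that occur are exactly the rational numbers $e\ge1$.
\item \emph{Adaptive adversary} (Theorem~\ref{thm:adaptive}). The regret has the same polynomial growth rate as the cost of verifying an assignment of types that is announced in advance.
\item \emph{Pairs and binary types} (Theorems~\ref{thm:pairs} and~\ref{thm:binary}). If $r=2$ or $q=2$, the two adversaries have the same exponent, which we give explicitly. For $r=2$ it is $1$ or $2$.
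\item \emph{Thresholds} (Theorem~\ref{thm:threshold}). Against the adaptive adversary, we find the regret up to a constant factor as a function of both $n$ and the number of skilled agents.
\end{itemize}

Three aspects of these results stand out. First, the worst case for an oblivious adversary is a \emph{bounded} number of agents hidden in an otherwise known population. The regret depends on how many of them must meet before anything unusual is seen, and on how many such meetings can be arranged per round at no loss. Second, these two quantities can pull in opposite directions, which produces the fractional exponents. Third, the small gap between stochastic and adversarial types observed in~\cite{EBK} does not persist: for one function with $q=4$ and $r=5$, the regret is $O(n\log n)$ against an oblivious adversary and $\Omega(n^{3/2})$ against an adaptive one.

\subsection{Related Work}

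The closest works are~\cite{EBK,JKKL}, and we know of no earlier regret bounds for their model beyond $q=r=2$. Our bounds do not track constants, so they do not replace the sharper ones known in that case. Other work on learning to form teams uses compatibility scores~\cite{RMT}, rank-one rewards for pairs~\cite{SYCPV}, Bayesian learning by the agents themselves~\cite{CB}, or unknown task thresholds~\cite{LR}. Threshold group testing~\cite{Dam} has the same feedback as Section~\ref{sec:threshold}, but it counts tests rather than lost performance.

Each round of our problem is an action in a combinatorial bandit~\cite{CL}. Whole classes of reward or feedback structures have been classified by their regret for non-linear combinatorial bandits~\cite{HWC} and for partial monitoring~\cite{BFPRS}. Those classifications involve growth in the time horizon. Here the horizon is infinite, and the question is growth in the number of agents.

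We borrow several ideas. Our lower bounds follow the principle of Graves and Lai~\cite{GL} that a learner must pay to exclude every alternative in which she could do better. We refine classes of agents using counterexamples, as in the automaton learning algorithms of Angluin~\cite{Ang} and Rivest and Schapire~\cite{RS}. Graver bases~\cite{Gra,Onn} show that a suboptimal partition has many small improvements. The doubling search in Section~\ref{sec:threshold} resembles the \textsc{Exponential Cliques} algorithm of~\cite{JKKL}, and the matching lower bound uses Spencer's deletion argument~\cite{Spe}.

\section{Model}\label{sec:model}

\subsection{Agents, Types, and Teams}

There are $n$ agents and teams of size $r\ge2$, where $r$ divides $n$. A \emph{labeling} $\theta$ gives each agent one of $q\ge2$ types. We identify multisets of types with vectors in $\mathbb N^q$. The \emph{population} $m$ is the multiset of all agents' types, so $m_a$ agents have type $a$. The \emph{composition} $\theta(T)$ of a team $T$ is the multiset of its members' types, and its \emph{value} is $f(\theta(T))\in\mathbb R$.

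The principal knows $f$ and $n$. In each round she plays a partition $M$ of the agents into teams and observes the value of every team. The \emph{score} $S_\theta(M)$ is the sum of these values. The largest possible score $\OPT(\theta)$ depends only on the population. Constants in asymptotic notation depend only on $q$, $r$ and $f$, and lower bounds are for sufficiently large $n$.

\subsection{Adversaries and Regret}

The regret of a round is $\reg_\theta(M)=\OPT(\theta)-S_\theta(M)$. The total regret is summed over an infinite horizon.

The \emph{adaptive} adversary of~\cite{EBK} sees each partition before answering, and need only stay consistent with some labeling. Playing against it amounts to choosing a deterministic algorithm and facing the worst labeling. Let $\Rad(n)$ be the resulting minimax regret. An \emph{oblivious} adversary fixes the labeling before the algorithm's random choices are made. Let $\Rob(n)\le\Rad(n)$ be the minimax expected regret against it.

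\subsection{Local Moves and Additive Synergies}

The \emph{profile} $x$ of a partition records its number $x_c$ of teams of each composition $c$. A \emph{move} is an integer vector $g$, indexed by compositions, with $\sum_c g_c\,c=0$. It dissolves the teams in its negative part $g^-$ and forms the same number of new teams from their members. Its \emph{gain} is $\sum_c g_cf(c)$.

We use the basic property of Graver bases~\cite{Gra,Onn}. There is a finite, computable set $G$ of nonzero moves, closed under negation, such that every move $z$ is a sum of elements of $G$ (with repetition) whose nonzero coordinates all have the same sign as in $z$. Fix $K\ge r$ such that no element of $G$ dissolves more than $K$ teams.

Call $f$ \emph{additive} if $f(c)=\sum_a c_aw_a$ for some weights $w_a$. Then all partitions are optimal. By linear algebra, $f$ is additive exactly when all moves have zero gain. \emph{From now on, $f$ is not additive.} Let $\Delta$ be the smallest positive gain in $G$.

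The \emph{capacity} $\capa(c)$ of a composition in a given population is $1$ plus the largest number of teams of composition $c$ in an optimal partition.

\begin{lemma}\label{lem:local}
Let $M$ be a partition with regret $\rho$.
\begin{enumerate}
\item If $\rho>0$, then $\rho\ge\Delta$. Moreover, there are $j\le K$ disjoint sets $X_1,\dots,X_j$ of teams of $M$, of a common size $\lambda=\Omega(\rho)$, such that any $j$ teams, one from each set, can be re-formed with gain at least $\Delta$.
\item $M$ has at most $\capa(c)+O(\rho)$ teams of composition $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the profile of $M$, and let $x^*$ be an optimal profile. Decompose $x^*-x$ into elements of $G$. Their gains sum to $\rho$, so some $g$ of positive gain occurs $\lambda=\Omega(\rho)$ times. The sign condition gives $\lambda g^-\le x$. This provides one set $X_i$ for each team that $g$ dissolves, and shows that $\rho\ge\Delta$.

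Now decompose $x-x^*$. Adding any subcollection of the summands to $x^*$ gives a profile. Hence no summand has positive gain, and at most $\rho/\Delta$ have negative gain. Omitting the latter gives an optimal profile that is within $K\rho/\Delta$ of $x$ in each coordinate.
\end{proof}

\begin{lemma}\label{lem:linear}
$\Rob(n)=\Omega(n)$.
\end{lemma}

\begin{proof}
Draw the types independently and uniformly, and fix $g\in G$ of positive gain. Divide the teams of the first round into batches of $K$. Each batch contains the teams of $g^-$ with probability at least $q^{-Kr}$, and can then be improved by at least $\Delta$.
\end{proof}

\section{The Threshold Setting}\label{sec:threshold}

We begin with a case that needs no general machinery. Types are $0$ and $1$, and a team \emph{succeeds} (has value $1$) if it contains at least $t$ $1$-agents, where $1\le t\le r$. Otherwise it \emph{fails} (has value $0$). With $k$ $1$-agents, $\OPT=\min(\lfloor k/t\rfloor,n/r)$. For $r=2$, the cases $t=1,2$ are the \textsf{OR} and \textsf{AND} settings of~\cite{EBK}.

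\begin{algorithm}[ht]
\caption{\textsc{Search and Gauge}}\label{alg:threshold}
\begin{enumerate}
\item Play any partition $M$, and call its teams \emph{blocks}. If $t=1$, go to Step 3.
\item For $s=1,2,4,\dots$, divide the blocks into $w=\lceil n/(rs)\rceil$ \emph{windows} of at most $s$ blocks. Play every team that lies within at most $t$ blocks of one window. Choose a maximal disjoint family of successful teams seen so far. If it has at least $w$ teams, extend it to a partition $M$, play $M$, and go to Step 3.
\item Let $M$ have $a$ successful and $b$ failing teams. If $b=0$, keep $M$ forever. Otherwise, form $p=\min(a,b)$ disjoint unions of a successful and a failing team. Play all teams within each union, and extract from it a \emph{gauge}: $r-1$ agents, exactly $t-1$ of whom have type $1$.
\item Learn the types of $p$ agents per round by joining them to the gauges. Take failing teams first, and skip agents of known type. Once all types are known, or all teams can be made to succeed, play an optimal partition forever.
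\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:threshold}
Let $U(n,k)=\min(k,n-k)\,(n/k)^{t-1}$.
\begin{enumerate}
\item Algorithm~\ref{alg:threshold}, which does not know $k$, has regret $O(U(n,k))$ for every $k\ge1$.
\item There is a constant $C$ such that, for $C\le k\le n-C$, every deterministic algorithm has regret $\Omega(U(n,k))$ on some labeling with $k$ $1$-agents.
\end{enumerate}
\end{theorem}

\begin{proof}
For Claim 1, assume $k\ge t$, since otherwise all partitions are optimal. Every failing team contains a $0$-agent, so every round has regret at most $\min(k,n-k)$.

At level $s$ of Step 2, each agent lies in $O(s^{t-1})$ of the teams to be played. Greedy coloring schedules them in $O(s^{t-1})$ rounds. Suppose the maximal family has $a'$ teams. It meets at most $ra'$ blocks, and by maximality each window has at most $t-1$ $1$-agents outside these blocks. Therefore
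\[
k\le r^2a'+(t-1)w,
\]
and $a'\ge1$ when $w=1$. It follows that Step 2 ends at a level $s=O(n/k)$, with $a'=\Omega(k)$, after regret $O(U(n,k))$. Thus $a=\Omega(k)$ in Step 3; for $t=1$ this holds because $a\ge k/r$. Consequently, $M$ has regret at most $\min(k,b)=O(p)$.

Each union in Step 3 has at least $t$ $1$-agents and at least $r-t+1$ $0$-agents. So for each member $v$, the union contains a successful and a failing team that differ only by exchanging $v$ with one other agent. This reveals the type of $v$, and a gauge can be chosen. A gauge together with one more agent succeeds exactly when that agent has type $1$.

Each round of Steps 3 and 4 needs to change only $O(p)$ teams of $M$, and so has regret $O(p)$. If Step 4 examines $J$ agents, the two steps cost $O(p+J)$. The failing teams have $O(n-k)$ members. If $t=r$, successful teams need no examination. If $t<r$, all but $n-k$ successful teams have a $1$-agent to spare, so examining $n-k+tb$ of them suffices. Hence $J=O(n-k)$. If $t=1$, failing teams need no examination, so also $J=O(k)$. Since $U(n,k)\ge n-k$ for $t\ge2$, Claim 1 follows.

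For Claim 2, consider the first round. If $t<r$, the adversary packs the $1$-agents into $\lceil k/r\rceil$ teams. If $t=r$, it spreads the $0$-agents over $\min(n-k,n/r)$ teams. Either way, the regret is $\Omega(\min(k,n-k))$. This suffices if $t=1$ or $k\ge\varepsilon n$, for any fixed $\varepsilon>0$.

Otherwise, report only failures for $\tau=\lfloor2^{-r-t}(n/k)^{t-1}\rfloor$ rounds. The teams played contain at most $2^r\tau n$ subsets of size $t$. Keep each agent independently with probability $2k/n$, and delete one agent from each such subset that survives. In expectation, at least $2k-2^r\tau n(2k/n)^t\ge k$ agents remain. So some $k$ agents can be given type $1$ consistently with all reports, and the regret is at least $\tau\cdot\OPT=\Omega(U(n,k))$.
\end{proof}

\section{The General Setting}\label{sec:general}

\begin{theorem}\label{thm:main}
For every non-additive $f$, there is a rational number $e=e(f)\in[1,r]$ such that
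\[
\Rob(n)=\Omega(n^e)\qquad\text{and}\qquad\Rob(n)=O(n^e+n\log n).
\]
If $f$ has rational values, then $e(f)$ is computable from $f$. Every rational number $e\ge1$ is the exponent of some $f$.
\end{theorem}

We define $e(f)$ and prove the lower bound in Section~\ref{sec:exponent}. The upper bound has two parts. Section~\ref{sec:sv} finds an optimal partition while losing little \emph{relative to the starting partition}. Section~\ref{sec:regroup} runs this procedure on groups of growing size, so that the starting partition is always good enough. Integer exponents are realized in Theorem~\ref{thm:binary}, and all others in Appendix~\ref{app:rational}.

\subsection{The Regret Exponent}\label{sec:exponent}

Fix a population $m$. A \emph{switch} $a\to a'$ changes one agent from the \emph{source} type $a$ to a different type $a'$. A \emph{plant} $P$ is a multiset of switches that can be applied to distinct agents. It is \emph{harmful} if applying it increases $\OPT$.

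A \emph{test} for $P$ is a pair $(h,c)$. Here $h$ is a nonempty sub-multiset of $P$, and $c\le m$ is a composition that contains the sources of $h$ and changes value when $h$ is applied to it. Every harmful plant has a test. For a multiset $h$ of types, let $N(h)=\prod_{a\in h}m_a$, with multiplicity; for a multiset of switches, take the product over the sources. Define
\[
\price(h,c)=\frac{N(h)}{\capa(c)},\qquad
\price(m,P)=\min_{\text{tests }(h,c)}\price(h,c).
\]
Informally, $N(h)$ counts the places in which the agents of $h$ could hide, and $\capa(c)$ counts the places that can be checked in one round at constant regret.

\begin{lemma}\label{lem:plant}
If $P$ is a harmful plant with $O(1)$ switches, for a population $m$ of $n$ agents, then $\Rob(n)=\Omega(\price(m,P))$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a labeling with population $m$, and put $\pi=\price(m,P)$. Obtain $\theta$ by applying $P$ to uniformly random distinct agents of the source types. It suffices to bound the expected regret of a deterministic algorithm on $\theta$. Let $M_1,M_2,\dots$ be its play on $\sigma$, and let $w_i=1+\reg_\sigma(M_i)$.

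A team of $\sigma$-composition $c$ changes value only if it receives the switches $h$ of some test $(h,c)$. For a fixed team and test, this has probability $O(1/N(h))$. By Lemma~\ref{lem:local}, $M_i$ has $O(\capa(c)\,w_i)$ teams of composition $c$. Hence some team of $M_i$ changes value with probability at most $Cw_i/\pi$, for a constant $C$.

Let $\tau\ge0$ be maximal with $\sum_{i\le\tau}w_i\le\pi/(2C)$. This sum is at least $\pi/(2C)-O(n)$. With probability at least $1/2$, no team in the first $\tau$ rounds changes value. The algorithm then plays $M_1,\dots,M_\tau$ on $\theta$ as well, and
\[
\reg_\theta(M_i)=\OPT(\theta)-S_\sigma(M_i)>\reg_\sigma(M_i)\ge0.
\]
A positive regret is at least $\Delta$, so $\reg_\theta(M_i)=\Omega(w_i)$. Thus $\Rob(n)\ge\Omega(\pi)-O(n)$, and Lemma~\ref{lem:linear} absorbs the last term.
\end{proof}

Only a finite family of plants will matter. A plant is a \emph{threat} to an optimal profile $x$ if both of the following hold:
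\begin{itemize}
\item each source type is held by at least $r$ agents;
\item the plant can be applied within at most $K$ teams of $x$, after which their members can be re-formed into teams whose total value exceeds the original total.
\end{itemize}
Threats are harmful and have at most $Kr$ switches. Let $\Gamma(n)$ be the largest price of a threat to an optimal profile on at most $n$ agents, or $0$ if there is none.

\begin{lemma}\label{lem:exponent}
There is a rational $e=e(f)\in[1,r]$, computable when $f$ has rational values, such that $\Gamma(n)=O(n^e)$. If $e>1$, then for every large multiple $n$ of $r$, some threat on exactly $n$ agents has price $\Omega(n^e)$.
\end{lemma}

\begin{proof}
The \emph{truncation} of a profile $x$ is the vector $y$ with $y_c=\min(x_c,K)$. A profile is optimal exactly when no $g\in G$ of positive gain has $g^-\le x$, so $y$ determines whether $x$ is optimal. It also determines which plants are threats and, since $K\ge r$, which pairs are tests. There are finitely many pairs $(y,P)$ consisting of the truncation of an optimal profile and a threat to it.

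Fix such a pair, and let $\Lambda=\{c:y_c=K\}$. Let $x$ have truncation $y$ and at most $n$ agents. Put $\gamma_c=\log_nx_c$ for $c\in\Lambda$, and $\gamma_c=0$ otherwise. Define
\[
\mu_a(\gamma)=\max_{c\ni a}\gamma_c,\qquad
\kappa_c(\gamma)=\max\Big\{\gamma_c,\ \max_g\ \min_{d:\,g_d<0}\gamma_d\Big\},
\]
where $g$ ranges over the zero-gain elements of $G$ with $g_c>0$.

Clearly $m_a=\Theta(n^{\mu_a(\gamma)})$ for each type present. We also have $\capa(c)=\Theta(n^{\kappa_c(\gamma)})$. For the lower bound, a zero-gain move $g$ can be applied $\lfloor\min_{d:g_d<0}x_d/K\rfloor$ times. For the upper bound, let $x'$ be any optimal profile. In a decomposition of $x'-x$, all summands have zero gain, and each $g$ occurs at most $\min_{d:g_d<0}x_d$ times. Therefore
\[
\price(m,P)=\Theta\big(n^{\Phi_{y,P}(\gamma)}\big),\qquad
\Phi_{y,P}(\gamma)=\min_{\text{tests }(h,c)}\Big(\sum_{(a\to a')\in h}\mu_a(\gamma)-\kappa_c(\gamma)\Big).
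\]
We define
\[
e(f)=\max\Big\{1,\ \max_{(y,P)}\ \max_{\gamma\in[0,1]^\Lambda}\Phi_{y,P}(\gamma)\Big\}.
\]
Then $e\le r$ and $\Gamma(n)=O(n^e)$. Once the order of the coordinates of $\gamma$ is fixed, $\Phi_{y,P}$ is a minimum of linear forms with integer coefficients. Hence $e$ is obtained from finitely many linear programs with integer data.

Suppose $e>1$, and take a maximizing $(y,P,\gamma)$. Since $\Phi_{y,P}$ is positively homogeneous, $\gamma_{c^*}=1$ for some $c^*\in\Lambda$. Set $x_c=y_c$ outside $\Lambda$, and $x_c=K+\lfloor\varepsilon n^{\gamma_c}\rfloor$ on $\Lambda\setminus\{c^*\}$, for a small constant $\varepsilon>0$. Choose $x_{c^*}=\Theta(n)$ so that there are $n/r$ teams. This profile has truncation $y$, and $P$ has price $\Theta(n^e)$.
\end{proof}

Lemmas~\ref{lem:linear}, \ref{lem:plant} and~\ref{lem:exponent} prove the lower bound in Theorem~\ref{thm:main}.

\subsection{The \SV\ Algorithm}\label{sec:sv}

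Algorithm~\ref{alg:sv} works on a set of $s$ agents and maintains an \emph{incumbent} partition, initially given to it. The \emph{deficit} of a round is the amount, if any, by which its score falls short of the incumbent's. To \emph{try} a team is to play it in a partition that differs from the incumbent in at most $r$ teams. This has deficit $O(1)$.

The algorithm also keeps a set $W$ of \emph{probes}, initially empty, and divides the other agents into \emph{cells}. The \emph{pattern} of a team consists of its intersection with $W$ and its number of members in each cell. A \emph{conflict} is a pair of observed teams with the same pattern and different values. Let $L=(q+1)r$.

\begin{algorithm}[ht]
\caption{\SV\ (one epoch)}\label{alg:sv}
\begin{enumerate}
\item \textbf{Sort.} Try $Z\cup\{v\}$ for each $(r-1)$-subset $Z$ of $W$ and each $v\notin W$. Agents with identical results form a cell.
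\item \textbf{Tabulate.} Choose $\min(L,|X|)$ \emph{references} in each cell $X$. Let $A$ consist of the references and the probes, and try every team within $A$. Every pattern occurs within $A$, so this predicts a value $\widehat F(T)$ for every team $T$.
\item \textbf{Exploit.} Play the incumbent, and then a partition of maximum predicted score. If there is no conflict, make the latter the incumbent.
\item \textbf{Verify.} Run a verification schedule (specified below). If it ends without a conflict, play the incumbent from then on.
\end{enumerate}
As soon as a conflict arises in Steps 2--4, add the members of its two teams to $W$ and begin a new epoch.
\end{algorithm}

\begin{lemma}\label{lem:epochs}
There are at most $q$ epochs, and $|A|=O(1)$. The incumbent's score never decreases. Steps 1--3 and the rounds in which conflicts arise account for $O(s)$ rounds and $O(s)$ deficit in total.
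\end{lemma}

\begin{proof}
Let $\theta$ be the true labeling. Call two types $a,a'$ \emph{$W$-equivalent} if $f(\theta(Z)+a)=f(\theta(Z)+a')$ for all $(r-1)$-subsets $Z$ of $W$. Two agents outside $W$ share a cell exactly when their types are $W$-equivalent. In particular, there are at most $q$ cells.

Given a conflict $T,T'$, transform $T$ into $T'$ by exchanging one agent at a time for another in the same cell. Some exchange alters the value. The two agents exchanged have types that are $W$-equivalent but not $(W\cup T\cup T')$-equivalent. So each conflict strictly refines an equivalence relation on $q$ types, and there are at most $q-1$ conflicts. Hence $|W|\le2rq$ and $|A|=O(1)$.

If Step 3 has no conflict, both partitions achieve their predicted scores, so the new incumbent is at least as good as the old one. Finally, each epoch tries $O(s)$ teams in Steps 1--2, and any single round has deficit $O(s)$.
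\end{proof}

A \emph{candidate} is a labeling $\sigma$ that is constant on $X\setminus A$ for each cell $X$ and satisfies $f(\sigma(T))=\widehat F(T)$ for all teams $T$. There are $O(1)$ candidates, and the algorithm can list them. In Step 4 the incumbent is optimal for every candidate. A round $M'$ of Step 4 without a conflict therefore has deficit $\reg_\sigma(M')$, for any candidate $\sigma$.

The true labeling need not be a candidate, but one candidate is close enough to it. Call a cell $X$ \emph{large} if $|X|>L$. In a large cell, some type is held by at least $r$ references. Among all such types, let $a_X$ be the one with the largest share of $X$, and let $\varphi_X$ be that share. Let $\sigma^*$ equal $\theta$ on $A$, and equal $a_X$ on $X\setminus A$ for each large cell $X$. An agent $v$ is \emph{correct} if $\sigma^*(v)=\theta(v)$.

\begin{lemma}\label{lem:witness}
In Step 4, $\sigma^*$ is a candidate. If the incumbent is not optimal, then there are a nonempty set $H$ of incorrect agents and a composition $c$ with the following properties, where $N$ and $\capa$ refer to the population of $\sigma^*$.
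\begin{enumerate}
\item $N(\sigma^*(H))\le\Gamma(s)\capa(c)$.
\item Call a team \emph{good} if it has $\sigma^*$-composition $c$ and consists of $H$ and correct agents. Playing any good team causes a conflict.
\item Some good team consists of $H$ and members of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any team $T$, replace the members outside $A$ by distinct unused references from the same cells, choosing references of type $a_X$ in cell $X$. The resulting team lies in $A$, has the pattern of $T$, and has true composition $\sigma^*(T)$. So $f(\sigma^*(T))=\widehat F(T)$, and $\sigma^*$ is a candidate.

If the incumbent is not optimal, then by Lemma~\ref{lem:local} at most $K$ of its teams can be re-formed with positive gain under $\theta$. These teams have the same values under $\theta$ and $\sigma^*$, because Step 3 had no conflict. Let $P$ consist of the switches $\sigma^*(v)\to\theta(v)$ of their incorrect members. Each source is some $a_X$, and is thus held by at least $r$ agents. Hence $P$ is a threat to the $\sigma^*$-profile of the incumbent, and it has a test $(h,c)$ of price at most $\Gamma(s)$.

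Let $H$ be the set of agents corresponding to $h$. Claim 1 is the bound on the price. The true composition of a good team is $c$ with $h$ applied, so its value differs from the prediction $f(c)$. This is Claim 2. For Claim 3, note that $H$ is disjoint from $A$. Each type $a_X$ is held by at least $r$ members of $A$. For every other type, all agents with that $\sigma^*$-label lie in $A$, and there are enough of them because $c$ is contained in the population.
\end{proof}

Against an oblivious adversary, we choose the references uniformly at random. With $B=\max(s,\Gamma(s))=O(s^e)$, we use the following schedule in Step 4.
\begin{enumerate}
\item[(V1)] For each candidate $\sigma$ and each nonempty multiset $h$ of at most $r$ types with $N(h)\le B$ in the population of $\sigma$, try every team made of a set of agents with $\sigma$-types $h$ and members of $A$.
\item[(V2)] Repeat forever: choose a candidate $\sigma$ and a composition $c$ uniformly at random. Among the $\sigma$-optimal partitions with the most teams of $\sigma$-composition $c$, play a uniformly random one.
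\end{enumerate}

\begin{lemma}\label{lem:random}
With this schedule, the total deficit is always $O(s^e)$. The expected number of rounds before the incumbent is optimal is $O(s^e)$.
\end{lemma}

\begin{proof}
(V1) tries $O(B)$ teams, and rounds of (V2) without a conflict have no deficit. With Lemma~\ref{lem:epochs}, this proves the first claim.

For the second claim, it suffices to bound, in each epoch and conditionally on the past, the expected time spent in Step 4 with a suboptimal incumbent. Take $H$ and $c$ from Lemma~\ref{lem:witness}, let $m$ be the population of $\sigma^*$, and put $h=\sigma^*(H)$. If $\capa(c)=1$, then $N(h)\le B$, and (V1) finds a conflict. So assume $\capa(c)\ge2$.

Let $\varphi$ be the smallest $\varphi_X$. The agents labeled $a_X$ by $\sigma^*$ all lie in $X\cup W$. At least $r$ of them, and at least a $\varphi$ fraction of them, are correct. Agents with any other label are all correct. Since $\binom uj\ge(u/j)^j$ for $1\le j\le u$, there are $\Omega(\varphi^rN(c-h))$ good teams.

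With probability $\Omega(1)$, a round of (V2) chooses $\sigma^*$ and $c$. By symmetry, it then plays each team of $\sigma^*$-composition $c$ with probability at least $(\capa(c)-1)/N(c)$. All good teams contain $H$, so no two are played together. A conflict therefore arises with probability
\[
\Omega\big(\varphi^r\capa(c)/N(h)\big)=\Omega(\varphi^r/B)
\]
per round, and the expected wait is $O(B\varphi^{-r})$.

It remains to average over the references. If $\varphi_X<\varepsilon$, then every type with share at least $\varepsilon$ has at most $r-1$ references in $X$. So at least $L-q(r-1)\ge r+1$ references have types with share below $\varepsilon$. These types make up at most a $q\varepsilon$ fraction of $X$, so this event has probability $O(\varepsilon^{r+1})$. Hence $\E[\varphi_X^{-r}]=O(1)$, and summing over the large cells bounds the expected wait by $O(B)$.
\end{proof}

\subsection{The \textsc{Regroup} Algorithm}\label{sec:regroup}

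Running \SV\ directly could cost an extra factor of $n$, because the incumbent's own regret is paid in every round. We avoid this by using about $\rho$ parallel groups while the regret per round is $\rho$.

For $1\le b\le n/r$, a \emph{$b$-grouping} divides the (numbered) teams of a partition $M$ into $b$ groups whose sizes differ by at most one. Each group has at most $2n/b$ agents. Regard each group as an instance on its own. The \emph{yield} of the grouping is the sum, over the groups, of the regret of $M$ within the group.

\begin{lemma}\label{lem:group}
There are constants $\varepsilon_0,C_0>0$ such that the following hold whenever $M$ has regret $\rho\ge C_0b$.
\begin{enumerate}
\item A uniformly random $b$-grouping has yield at least $\varepsilon_0\rho$ with probability at least $1/2$.
\item Some member of a fixed list of $O(\log n)$ $b$-groupings, depending only on $n$ and $b$, has yield at least $\varepsilon_0b$.
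\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_j$ be $j\le K$ disjoint sets of $\lambda\ge100K^2b$ teams each. Call a group \emph{rich} if it contains at least $\lambda/(8Kb)$ teams from every $X_i$.

Suppose that fewer than $b/2$ groups are rich. Then, for some $i$, at least $b/(2K)$ groups each contain fewer than $\lambda/(8Kb)$ teams of $X_i$. Together, these groups hold at least a $1/(4K)$ fraction of all teams, but fewer than $\lambda/(8K)$ teams of $X_i$. In a random grouping, this is less than half the expected number. The Chernoff bound $\Pr[Z\le\E Z/2]\le\exp(-\E Z/8)$ holds for hypergeometric $Z$~\cite{Hoe}. A union bound over $i$ and the set of groups shows that fewer than $b/2$ groups are rich with probability at most
\[
K2^b\exp(-\lambda/(32K))\le\exp(-b).
\]

For Claim 1, take the sets from Lemma~\ref{lem:local}. They have $\lambda=\Omega(\rho)$, which is large enough if $C_0$ is. A rich group admits at least $\lambda/(8Kb)$ disjoint improvements of gain at least $\Delta$. So $b/2$ rich groups give yield $\Omega(\rho)$.

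For Claim 2, shrink the sets to size exactly $100K^2b$. There are $\exp(O(b\log n))$ possible tuples of such sets. With positive probability, a list of $O(\log n)$ independent random groupings therefore contains, for every tuple, a grouping with at least $b/2$ rich groups. Fix such a list.
\end{proof}

Algorithm~\ref{alg:regroup} takes a large constant $J$ and a nondecreasing function $D$ as parameters.

\begin{algorithm}[ht]
\caption{\textsc{Regroup}}\label{alg:regroup}
\begin{enumerate}
\item Let $M$ be any partition.
\item For $b=2^{\lfloor\log_2(n/r)\rfloor},\dots,4,2,1$, repeat the following $J$ times.
\begin{itemize}
\item \emph{Randomized version.} Draw a random $b$-grouping of $M$. Run \SV\ on all groups in parallel for $D(2n/b)$ rounds. Replace $M$ by the union of the incumbents.
\item \emph{Deterministic version.} Do the same for each grouping on the list of Lemma~\ref{lem:group}, always starting from the same $M$, and keep the best result.
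\end{itemize}
\item Run \SV\ on all agents, starting from $M$, with no time limit.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:regroup}
Suppose that, on at most $s$ agents, a version of \SV\ always has total deficit at most $D(s)$. Let $\Sigma=\sum_b b\,D(2n/b)$, summed over the values of $b$ in Algorithm~\ref{alg:regroup}.
\begin{enumerate}
\item If it reaches an optimal incumbent within $D(s)/2$ rounds in expectation, then $\Rob(n)=O(\Sigma)$.
\item If it is deterministic and always does so within $D(s)$ rounds, then $\Rad(n)=O(\Sigma\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ denote the regret of the current $M$; it never increases. We show that $\E\rho\le4C_0b$ when scale $b$ begins, and $\E\rho\le2C_0b$ when it ends. The first bound holds initially if $C_0\ge\max f-\min f$, which we may assume. The second bound at scale $b$ is the first at scale $b/2$.

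In the randomized version, each group reaches its optimum with probability at least $1/2$, by Markov's inequality. When $\rho\ge C_0b$, one repetition thus gains at least $\delta\rho$ in expectation, where $\delta=\min(\varepsilon_0/4,1/2)$. In all cases, the new regret $\rho'$ satisfies
\[
\E\rho'\le(1-\delta)\,\E\rho+\delta C_0b.
\]
If $(1-\delta)^J\le1/4$, then $J$ repetitions give $\E\rho\le2C_0b$. In the deterministic version, each repetition gains at least $\varepsilon_0b$ while $\rho\ge C_0b$, so $J\ge4C_0/\varepsilon_0$ suffices.

The regret of a round is at most $\rho$ plus the deficits of the groups. One parallel run therefore costs at most $(\rho+b)D(2n/b)$, which is $O(b\,D(2n/b))$ in expectation. Each scale has $O(1)$ runs in the randomized version and $O(\log n)$ in the deterministic one. Finally, Step 3 starts with $\E\rho=O(1)$. It pays at most $\rho$ per round until its incumbent is optimal, plus its deficit, for an expected total of $O(D(n))$.
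\end{proof}

By Lemma~\ref{lem:random}, we may take $D(s)=O(s^e)$. Then $\Sigma=O(n^e\sum_bb^{1-e})$, which is $O(n^e)$ for $e>1$ and $O(n\log n)$ for $e=1$. This proves the upper bound in Theorem~\ref{thm:main}.

\section{The Adaptive Adversary}\label{sec:adaptive}

Against an adaptive adversary, we choose the references arbitrarily and change the verification schedule. A sequence of partitions $M_1,\dots,M_\tau$ \emph{certifies} a labeling $\sigma$ if every $\theta$ with $\OPT(\theta)>\OPT(\sigma)$ disagrees with $\sigma$ on the value of some team in the sequence. Its cost is $\sum_i(1+\reg_\sigma(M_i))$. Let $V_f(n)$ be the maximum, over labelings of $n$ agents, of the cost of a cheapest certifying sequence. This is a covering problem that involves no learning.

\begin{theorem}\label{thm:adaptive}
For every non-additive $f$,
\[
\Omega(V_f(n))\le\Rad(n)\le O(\log^2n)\cdot\max_{s\le n}\frac ns\big(s+V_f(s)\big).
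\]
Thus, for every $\alpha\ge1$, $\Rad(n)$ is $O(n^\alpha)$ up to logarithmic factors if and only if $V_f(n)$ is. Moreover, $\Omega(n^{e(f)})\le\Rad(n)\le O(n^{e(f)+1}\log n)$.
\end{theorem}

\begin{proof}
Run a deterministic algorithm of finite worst-case regret on $\sigma$. Every $\theta$ with $\OPT(\theta)>\OPT(\sigma)$ must eventually disagree with $\sigma$ on a played team, or else the regret on $\theta$ would be infinite. Let $\theta$ be the last to do so, in round $\tau$. (If there is no such $\theta$, the empty sequence certifies $\sigma$.) The first $\tau$ partitions certify $\sigma$. As in Lemma~\ref{lem:plant}, round $i<\tau$ has regret $\Omega(1+\reg_\sigma(M_i))$ on $\theta$. Hence $\Rad(n)\ge\Omega(V_f(n))-O(n)$, and Lemma~\ref{lem:linear} absorbs the last term.

For the upper bound, let Step 4 play a cheapest certifying sequence for any one candidate $\sigma$. If no conflict arises, then $\OPT(\theta)\le\OPT(\sigma)$, which is the incumbent's score. So the incumbent is optimal. On $s$ agents, the algorithm has $O(s+V_f(s))$ rounds and deficit before it settles, and Lemma~\ref{lem:regroup} gives the bound.

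For the last claim, the lower bound is Theorem~\ref{thm:main}. For the upper bound, use (V1) alone with $B$ replaced by $sB$. Since $\capa(c)\le s$, Lemma~\ref{lem:witness} shows that this finds a conflict whenever the incumbent is not optimal. So $D(s)=O(s^{e+1})$.
\end{proof}

The two exponents can differ, as Appendix~\ref{app:gap} shows. We now prove that they agree when $r=2$ or $q=2$.

\subsection{Teams of Two}

Let $r=2$. Two types $a,b$, possibly equal, form a \emph{concealed pair} if there are types $a',b'$ and a set $Y\supseteq\{a,b\}$ of types such that:
\begin{enumerate}
\item[(i)] $f(a',b')>f(a,b)$;
\item[(ii)] $f(a',z)=f(a,z)$ and $f(b',z)=f(b,z)$ for all $z\in Y$;
\item[(iii)] there are populations with types in $Y$, and with arbitrarily many agents of types $a$ and $b$, in which no optimal matching has an $(a,b)$-team.
\end{enumerate}

\begin{theorem}\label{thm:pairs}
Let $r=2$, and let $f$ be non-additive. If $f$ has a concealed pair, then $\Rob(n)$ and $\Rad(n)$ are $\Theta(n^2)$. Otherwise, $\Omega(n)\le\Rob(n)\le\Rad(n)\le O(n\log^2n)$.
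\end{theorem}

\begin{proof}
We first show that $e>1$ implies a concealed pair. Take threats on $n$ agents of price $\Omega(n^e)$, and let $Y$ be the set of types present. A test with a single switch has price at most $n$, so for large $n$ there is no such test. Hence every switch $a\to a'$ has $f(a',z)=f(a,z)$ for all $z\in Y$. The plant is harmful, so it raises the value of some pair, and both members of that pair must be switched. This gives (i) and (ii).

The corresponding test shows that $m_am_b/\capa(a,b)=\Omega(n^e)$. So $\capa(a,b)=o(\min(m_a,m_b))$. Take an optimal matching with the most $(a,b)$-teams, and delete these teams. The remaining population has no optimal matching with an $(a,b)$-team, and its numbers of $a$-agents and $b$-agents tend to infinity. Passing to a subsequence on which $a,b,a',b',Y$ are fixed gives (iii).

Next, we show that a concealed pair implies $e=2$. Let $\nu$ be large. From an optimal matching of a population as in (iii), keep $\nu$ teams containing an $a$-agent and $\nu$ teams containing a $b$-agent. Their union is a population $m^0$ of at most $4\nu$ agents that still has no optimal matching with an $(a,b)$-team. We construct a population of $O(\nu)$ agents, with types in $Y$, such that $m_a,m_b\ge\nu$ and $\capa(a,b)=2$.
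\begin{itemize}
\item If $f(a,a)+f(b,b)>2f(a,b)$, take $2\nu+1$ agents of each of the two types. Every optimal matching has exactly one $(a,b)$-team.
\item Otherwise, repeatedly add one $a$-agent and one $b$-agent to $m^0$. After $4\nu+2$ additions, every matching has an $(a,b)$-team, or has an $(a,a)$-team and a $(b,b)$-team that can be re-paired without loss. Stop the first time that some optimal matching has an $(a,b)$-team. No optimal matching then has two, since deleting one would contradict the choice of the stopping time.
\end{itemize}
In this population the plant $\{a\to a',b\to b'\}$ is harmful. By (ii), its only test uses both switches, and has price $\Omega(\nu^2)$. Lemma~\ref{lem:plant} and Theorem~\ref{thm:main} now force $e=2$. The matching upper bound holds because all pairs can be observed in $n-1$ rounds.

It remains to give a deterministic schedule when $e=1$, so that $B=O(s)$. Run (V1). Then, for each candidate $\sigma$ and each composition $c$ with $\capa(c)\ge2$ and $N(c)\le B\capa(c)$, play all teams of $\sigma$-composition $c$ as follows. Divide them into $O(s)$ matchings, and cut these into pieces of at most $\capa(c)-1$ teams. There are $O(s+B)$ pieces, and each extends to a $\sigma$-optimal matching.

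In Lemma~\ref{lem:witness}, the cases $|H|=1$ and $\capa(c)=1$ are covered by (V1). In the remaining case, $H$ is itself one of the teams just scheduled. So $D(s)=O(s)$, and Lemma~\ref{lem:regroup} applies.
\end{proof}

Three types suffice for quadratic regret. Let the teams $(0,1)$, $(0,2)$ and $(2,2)$ have value $1$, and all others value $0$. Then $a=b=1$ is a concealed pair, with $a'=b'=2$ and $Y=\{0,1\}$.

Some logarithmic factor is also necessary in the second case of the theorem. Let only the team $(1,2)$ have value $1$. Conditions (i) and (ii) force $Y=\{0\}$, so there is no concealed pair. After $n/2$ rounds of failures, the graph of unplayed pairs has constant density. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, it contains a complete bipartite graph with sides of size $\Omega(\log n)$. Giving the sides types $1$ and $2$, and all other agents type $0$, shows that $\Rad(n)=\Omega(n\log n)$.

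\subsection{Binary Types}

Let $q=2$, and write $f_j$ for the value of a team with $j$ $1$-agents. If $f_0<\max f$, let $d_0$ be the least $j$ with $f_j\ne f_0$. If $f_r<\max f$, let $d_1$ be the least $j$ with $f_{r-j}\ne f_r$. Let $d$ be the maximum of $2$ and whichever of $d_0,d_1$ are defined.

\begin{theorem}\label{thm:binary}
For non-additive $f$ with binary types, $e(f)=d-1$, and
\[
\Omega(n^{d-1})\le\Rob(n)\le\Rad(n)\le O(n^{d-1}\log n+n\log^2n).
\]
\end{theorem}

\begin{proof}
For $d=2$, the lower bound is Lemma~\ref{lem:linear}. Otherwise, assume by symmetry that $d=d_0$, and choose $j$ with $f_j>f_0$. In the all-$0$ population, the plant of $j$ switches $0\to1$ is harmful. Each of its tests has at least $d$ switches, and hence price at least $n^{d-1}$. Apply Lemma~\ref{lem:plant}.

For the upper bound, note that one conflict separates the two types. The predictions are then exact, and Step 3 finds an optimal partition. So only the first epoch needs verification, and there $\widehat F$ is a constant $v$. If $v=\max f$ or $s=r$, the incumbent is optimal. Otherwise, divide the agents into blocks of size $2r$ or $3r$, and play every team that lies within at most $d$ blocks. Each agent lies in $O(s^{d-1})$ such teams, so $O(s^{d-1})$ rounds suffice. Rounds without a conflict have no deficit.

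Suppose that there is no conflict. Each block contains $r$ agents of one type. If one block had $r$ $0$-agents and some block had $r$ $1$-agents, their union would contain every composition, and $f$ would be constant. So, by symmetry, every block has $r$ $0$-agents, and $v=f_0<\max f$. If there were $d_0$ $1$-agents, we could complete them to a team using $0$-agents from one of their blocks. That team was played and has value $f_{d_0}\ne v$, a contradiction. Hence every team has value $v$, and the incumbent is optimal.

Lemma~\ref{lem:regroup} with $D(s)=O(s^{d-1})$ gives the upper bound. Comparing with Theorem~\ref{thm:main} shows that $e(f)=d-1$.
\end{proof}

In particular, a threshold $t\ge2$ has exponent $t-1$, so every positive integer is an exponent.

\section{Conclusion}

For every finite model of team formation, we have determined the polynomial growth rate of the regret against an oblivious adversary, and reduced it to a covering problem against an adaptive one. In both cases, learning the types is hardly more expensive than confirming them. Three questions remain open.
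\begin{enumerate}
\item When $q,r\ge3$, we have no general formula for the adaptive growth rate. We know that it lies between $e(f)$ and $e(f)+1$, and that it can exceed $e(f)$. Is it always rational, or computable?
\item When $e(f)=1$, our oblivious bounds differ by a factor $\log n$. Can this factor be removed?
\item Our constants grow quickly with $q$ and $r$, and outside the threshold setting our bounds are for the worst population. Finer bounds would be needed to treat large teams or continuous skills.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{Ang} D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Information and Computation}, 75(2):87--106, 1987.
\bibitem{BFPRS} G.~Bart\'ok, D.~Foster, D.~P\'al, A.~Rakhlin, and C.~Szepesv\'ari. Partial monitoring: classification, regret bounds, and algorithms. \emph{Mathematics of Operations Research}, 39(4):967--997, 2014.
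\bibitem{CL} N.~Cesa-Bianchi and G.~Lugosi. Combinatorial bandits. \emph{Journal of Computer and System Sciences}, 78(5):1404--1422, 2012.
\bibitem{CB} G.~Chalkiadakis and C.~Boutilier. Bayesian reinforcement learning for coalition formation under uncertainty. In \emph{Proc.\ AAMAS}, 2004.
\bibitem{Dam} P.~Damaschke. Threshold group testing. In \emph{General Theory of Information Transfer and Combinatorics}, LNCS 4123, 2006.
\bibitem{EBK} M.~Eichhorn, S.~Banerjee, and D.~Kempe. Online team formation under different synergies. In \emph{Proc.\ WINE}, 2022. arXiv:2210.05795.
\bibitem{Gra} J.~E.~Graver. On the foundations of linear and integer linear programming I. \emph{Mathematical Programming}, 9:207--226, 1975.
\bibitem{GL} T.~L.~Graves and T.~L.~Lai. Asymptotically efficient adaptive choice of control laws in controlled Markov chains. \emph{SIAM Journal on Control and Optimization}, 35(3):715--743, 1997.
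\bibitem{HWC} Y.~Han, Y.~Wang, and X.~Chen. Adversarial combinatorial bandits with general non-linear reward functions. In \emph{Proc.\ ICML}, 2021.
\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.
\bibitem{JKKL} R.~Johari, V.~Kamble, A.~K.~Krishnaswamy, and H.~Li. Exploration vs.\ exploitation in team formation. In \emph{Proc.\ WINE}, 2018. arXiv:1809.06937.
\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloquium Mathematicum}, 3:50--57, 1954.
\bibitem{LR} M.~Ledford and W.~Regli. Cost of structural learning under censored feedback: a threshold-bandit approach. arXiv:2605.27076, 2026.
\bibitem{Onn} S.~Onn. \emph{Nonlinear Discrete Optimization}. European Mathematical Society, 2010.
\bibitem{RMT} A.~Rajkumar, K.~Mukherjee, and T.~Tulabandhula. Learning to partition using score based compatibilities. In \emph{Proc.\ AAMAS}, 2017.
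\bibitem{RS} R.~L.~Rivest and R.~E.~Schapire. Inference of finite automata using homing sequences. \emph{Information and Computation}, 103(2):299--347, 1993.
\bibitem{SYCPV} F.~Sentenac, J.~Yi, C.~Calauz\`enes, V.~Perchet, and M.~Vojnovi\'c. Pure exploration and regret minimization in matching bandits. In \emph{Proc.\ ICML}, 2021.
\bibitem{Spe} J.~Spencer. Tur\'an's theorem for $k$-graphs. \emph{Discrete Mathematics}, 2:183--186, 1972.
\end{thebibliography}

\appendix

\section{Every Rational Exponent Occurs}\label{app:rational}

Let $e>1$ be rational and not an integer. We construct $f$ with $e(f)=e$, using the recursion behind the Engel expansion. Set $\gamma_0=1$ and, as long as $\gamma_k>0$,
\[
\ell_k=\lceil e/\gamma_k\rceil\ge2,\qquad\gamma_{k+1}=\ell_k\gamma_k-e\in[0,\gamma_k).
\]
All $\gamma_k$ are multiples of the reciprocal of the denominator of $e$. So $\gamma_{p+1}=0$ for some $p$, and $p\ge1$ because $e$ is not an integer.

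There are \emph{kinds} $0,\dots,p$, and each kind has a \emph{plain} and a \emph{special} type. The team size is $r=\ell_0+\dots+\ell_p$. A team is
\begin{itemize}
\item \emph{mixed} if it contains at least two kinds;
\item \emph{compatible} if it is not mixed, or if for some $k$ it has $r-1$ members of kind $k$ and one of kind $k+1$;
\item \emph{transparent} if it is mixed and, for some $k$, has at least $\ell_k$ special members of kind $k$;
\item \emph{ideal} if it has exactly $\ell_k$ special members of kind $k$ for every $k$.
\end{itemize}
Define $\psi(c)$ as follows. The ideal composition gets $p+2$. The other transparent compositions get distinct values in $(-2,-1)$. A non-transparent composition gets $0$ if it is compatible, and $-1$ otherwise. Let $f$ be $\psi$ plus $p+5$ times the sum of the members' kinds. The second term is additive, so regrets and capacities can be computed from $\psi$. Its purpose is that changing one member's kind always changes $f$.

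\paragraph{Lower bound.}
Let all agents be plain, with $n_k=\Theta(n^{\gamma_k})$ agents of kind $k$, where $r$ divides $n_k$. The optimal $\psi$-score is $0$. Let the plant make $\ell_k$ agents of each kind $k$ special. We can then form the ideal team and arrange the other agents with at most $p+1$ mixed teams, so the plant is harmful.

In any test $(h,c)$, the composition $c$ is mixed, and $h$ has $\ell_k$ switches of some kind $k$. If $c$ is not compatible, then $\capa(c)=1$, and the price is $\Omega(n^{\ell_k\gamma_k})=\Omega(n^e)$. If $c$ is compatible, then since $\ell_k\ge2$, it has $r-1$ members of kind $k$ and one of kind $k+1$. So $\capa(c)\le1+n_{k+1}$, and the price is $\Omega(n^{\ell_k\gamma_k-\gamma_{k+1}})=\Omega(n^e)$. By Lemma~\ref{lem:plant} and Theorem~\ref{thm:main}, $e(f)\ge e$.

\paragraph{Upper bound.}
We show that every threat on $n$ agents has price $O(n^e)$; by Lemma~\ref{lem:exponent}, this gives $e(f)\le e$. Recall that each source type is held by at least $r$ agents, and that a test with one switch has price at most $n$.

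If some switch changes a kind, it has a one-switch test in a team of $r$ agents of its source type. So assume that kinds are preserved. At least two kinds are present, since otherwise no plant is harmful.

Suppose first that the population has $\ell_k$ special agents of some kind $k$. Take these, one agent of another kind, and $r-\ell_k-1\ge1$ agents of the source type of any switch. This composition is contained in the population and is transparent. Applying the switch changes its value, so again there is a one-switch test.

Otherwise, no team is transparent before the plant is applied. The plant must then make an ideal team $T$ possible, since no other team can increase in value. Let $n_k$ be the number of agents of kind $k$. Choose the largest $k$ with $n_k\le n^{\gamma_k}$; the index $0$ qualifies. Let $h$ consist of the switches applied to the members of $T$ of kind $k$. It is nonempty, and it forms a test with the original composition of $T$, of price at most $n_k^{|h|}$. This is at most $n^e$ if $k=p$, because $\ell_p\gamma_p=e$. It is also at most $n^e$ if $|h|<\ell_k$, because $(\ell_k-1)\gamma_k<e$.

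In the remaining case, $k<p$, $|h|=\ell_k$, and $n_{k+1}>n^{\gamma_{k+1}}$. Let $\nu$ be the number of plain agents of kind $k$, so that $r\le\nu\le n^{\gamma_k}$. Let $c$ consist of $r-1$ plain agents of kind $k$ and one agent of the more numerous type of kind $k+1$. Then $(h,c)$ is a test. Some partition has $\Omega(\min(\nu,n_{k+1}))$ teams of composition $c$ and at most $p+1$ other mixed teams. Its regret is $O(1)$, so Lemma~\ref{lem:local} gives $\capa(c)=\Omega(\min(\nu,n_{k+1}))$. The price is therefore
\[
O\big(\nu^{\ell_k-1}+\nu^{\ell_k}/n_{k+1}\big)
=O\big(n^{(\ell_k-1)\gamma_k}+n^{\ell_k\gamma_k-\gamma_{k+1}}\big)=O(n^e).
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{A Synergy that Separates the Two Adversaries}\label{app:gap}

Let $r=5$, with types $\mathsf a,\mathsf b,\mathsf x,\mathsf y$. Call the multisets $\mathsf{xxa}$, $\mathsf{yyb}$ and $\mathsf{xxyy}$ \emph{triggers}. Compositions without a trigger have value $0$. The others have distinct nonzero values, which are positive exactly when they contain $\mathsf{xxyy}$.

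\begin{theorem}
This function has $\Rob(n)=O(n\log n)$ and $\Rad(n)=\Omega(n^{3/2})$.
\end{theorem}

\begin{proof}
For the first bound, we show that every threat has price $O(n)$, so that $e(f)=1$. If the population contains a trigger, complete it to a team with agents of the source type of any switch. This gives a one-switch test.

Otherwise, all teams have value $0$, so $\capa(c)=\Omega(\min_{z\in c}m_z)$. After the plant is applied, the population must contain $\mathsf{xxyy}$. Let $z$ be the most numerous type before the plant. Take two agents who end up with type $\mathsf x$ if $z\in\{\mathsf a,\mathsf y\}$, and two who end up with type $\mathsf y$ if $z\in\{\mathsf b,\mathsf x\}$. Add three agents of type $z$. The switches on the two agents create a trigger, so this is a test. If it has one switch, its price is at most $n$. If it has two, with sources $u$ and $v$, its price is $O(m_um_v/\min(m_u,m_v,m_z))=O(n)$.

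For the second bound, report value $0$ for every team during $\tau$ rounds. Call an agent a \emph{companion} of a pair if all three have been in a team together. Each agent is a companion of at most $12\tau$ ordered pairs. So at most $n(12\tau)^2$ ordered quadruples $(u_1,u_2,v_1,v_2)$ of distinct agents have a common companion of $(u_1,u_2)$ and $(v_1,v_2)$. For $\tau=\lfloor\varepsilon n^{3/2}\rfloor$ with a small constant $\varepsilon>0$, some quadruple has none.

Give $u_1,u_2$ type $\mathsf x$ and $v_1,v_2$ type $\mathsf y$. Give the remaining companions of $(u_1,u_2)$ type $\mathsf b$, and everyone else type $\mathsf a$. No played team contains $\mathsf{xxa}$ or $\mathsf{yyb}$. None contains $\mathsf{xxyy}$, because its fifth member would be a common companion. The reports are therefore consistent with this labeling. Its optimal score is positive, so the regret is at least $\Delta\tau$.
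\end{proof}

\end{document}
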